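# A short proof of Suzuki's inverse theorem for canonical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki attached to a real exponential polynomial a quasi-canonical system whose step Hamiltonian is a ratio of determinants in the coefficients. We prove his theorem, including the indefinite case, from one identity: the Schur–Cohn step. Read as a matrix factorization, it evaluates the determinants. Read as an identity of functions, it is the matching condition at the jumps of the Hamiltonian. The proof uses only polynomial algebra and elementary determinants, and it gives Suzuki's solution in closed form.

## 1. The theorem

Fix $q>1$, an integer $g\ge1$, and real numbers $C_{-g},\dots,C_g$ with $c:=C_{-g}\neq0$. Put $d=2g$ and $x=q^{iz}$, where $x^s$ means $q^{isz}$. Write $F^\sharp(z)=\overline{F(\bar z)}$. Let
$$p(x)=\sum_{j=0}^{d}C_{j-g}x^j,\qquad p^*(x)=x^dp(1/x),$$
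$$E(z)=\sum_{m=-g}^gC_mq^{imz}=x^{-g}p(x),\qquad E^\sharp(z)=x^{-g}p^*(x).$$

**The Hamiltonian.** For a polynomial $f$, let $f[j]$ be the coefficient of $x^j$, which is zero for $j<0$. Let $T_n(f)=(f[r-s])_{0\le r,s<n}$. Let $R_n$ be the $n\times n$ matrix with ones on the antidiagonal and zeros elsewhere. The matrices of [S1] are
$$E^+=T_{d+1}(p),\quad E^-=T_{d+1}(p^*),\quad J_n=\begin{pmatrix}R_n&0\\0&0\end{pmatrix},\quad D_n=\begin{pmatrix}T_n(p)&T_n(p^*)\\T_n(p^*)^{t}&T_n(p)^{t}\end{pmatrix},$$
where $1\le n\le d$ and $J_n$ has size $d+1$. Put $a_n=q^{n/2}$, $I_n=[a_{n-1},a_n)$, $\Delta_0=1$, and
$$\Delta_n=\frac{\det(E^++E^-J_n)}{\det(E^+-E^-J_n)},\qquad \gamma(a)=\Delta_{n-1}\Delta_n\quad(a\in I_n),\qquad H=\begin{pmatrix}\gamma^{-1}&0\\0&\gamma\end{pmatrix}.$$
Thus $H$ is well defined when all the determinants $\det(E^+\pm E^-J_n)$ are nonzero.

**Suzuki's pair.** The theorem concerns a specific pair of functions, constructed in [S1, §§2, 4] as follows. Treat $X(j)=x^ja^{-iz}$ and $Y(j)=x^{-j}a^{iz}$ as independent symbols. Let $\mathsf J$ interchange $X(j)$ and $Y(j)$; on functions this is $z\mapsto-z$. Let $\mathsf P_n$ keep only the terms with $0\le j<n$. For $0\le n\le d$, one seeks series $\phi_n^\pm$ satisfying
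$$\phi_n^\pm=\sum_{j\ge0}u_jX(j)+\sum_{j<n}v_jY(j),\qquad E\phi_n^\pm\pm E^\sharp\,\mathsf J\mathsf P_n\phi_n^\pm=E^\sharp X(0).\tag{1}$$
(Section 4 comments on the meaning of these expansions.) By (1), $E\phi_n^\pm$ is a finite sum, and hence a function of $a>0$ and $z\in\mathbb C$. Set
$$\hat A_n=\tfrac12(1+\mathsf J)(E\phi_n^+),\qquad \hat B_n=\tfrac1{2i}(1-\mathsf J)(E\phi_n^-),$$
$$\alpha_n=\frac{\hat A_{n-1}(a_{n-1},z)}{\hat A_n(a_{n-1},z)},\qquad \beta_n=\frac{\hat B_{n-1}(a_{n-1},z)}{\hat B_n(a_{n-1},z)}\qquad(n\ge 1),$$
and finally
$$A(a,z)=\alpha_1\cdots\alpha_n\,\hat A_n(a,z),\qquad B(a,z)=\beta_1\cdots\beta_n\,\hat B_n(a,z)\qquad(a\in I_n).\tag{2}$$

**Theorem 1** ([S1, Theorem 1.1]). *Suppose that $\det D_n\ne0$ for $1\le n\le d$.*

(i) *We have $\det(E^+\pm E^-J_n)\neq0$ for $1\le n\le d$.*

(ii) *The equations (1) have unique solutions, and $\alpha_n,\beta_n$ are nonzero constants. For every $z\in\mathbb C$, the pair (2) is continuous on $[1,q^g)$ and satisfies*
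$$-a\frac{d}{da}\begin{pmatrix}A\\B\end{pmatrix}=z\begin{pmatrix}0&-1\\1&0\end{pmatrix}H(a)\begin{pmatrix}A\\B\end{pmatrix}\tag{3}$$
*on each $I_n$, together with*
$$A(1,z)=\tfrac12(E+E^\sharp)(z),\qquad B(1,z)=\tfrac i2(E-E^\sharp)(z),\qquad \lim_{a\nearrow q^g}(A,B)=(E(0),0).$$

The function $E$ belongs to the Hermite–Biehler class HB if it has no real zeros and $|E^\sharp(z)|<|E(z)|$ for $\operatorname{Im}z>0$.

**Theorem 2** ([S1, Theorem 1.2]). *The function $E$ belongs to HB if and only if $H$ is well defined and positive definite on $[1,q^g)$. In that case (3) is a canonical system, and $(A,B)/E(0)$ is its solution with terminal value $(1,0)$.*

### Previous work

Suzuki's proof of Theorem 1 [S1, §§2–4] uses the Fredholm alternative on a family of Hilbert spaces, followed by determinant computations with matrices of size $8g$. Section 4 of that paper alone contains seventeen lemmas and propositions. His proof of Theorem 2 uses de Branges spaces.

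The simplest earlier treatment I know that covers indefinite Hamiltonians is Suzuki's sequel [S2]. It allows complex coefficients and considerably simplifies the argument of [S1]. It still works with compact operators on Hilbert spaces, and its main theorem describes the Hamiltonian through solutions of linear systems. Its introduction notes a resemblance to the Schur transformation and Cohn's algorithm, but says that no concrete relation is known.

The tools used below are classical.

- The recursion (4) and the stability argument in Section 3 are due to Schur [Sch] and Cohn [C].
- The splitting of a real Schur–Cohn determinant into two factors is the basis of Jury's test [J]. The product formula (8) belongs to the same circle of ideas, and I claim no priority for it.
- Recovering a layered medium by the Schur algorithm is known as layer stripping; see Yagle and Levy [YL].
- For positive Hamiltonians, Makarov and Poltoratski [MP] and Zhang [Z] express the steps through orthogonal polynomials on the unit circle and Verblunsky coefficients; see also [MPZ]. Their setting requires a positive spectral measure, so it does not cover Theorem 1.

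### What is new

The contribution is the proof. It uses no Hilbert spaces, no spectral theory and no result from the papers cited. The determinant computations of [S1] are replaced by the single factorization (7), and the equations (1) are solved explicitly.

In terms of the Schur–Cohn iterates $p_n$ of $p$ and their parameters $k_n$, defined below, the proof gives
$$\hat A_n-i\hat B_n=a^{iz}x^{-g}p_n(x),\qquad \alpha_n=1+k_n,\qquad\beta_n=1-k_n,\qquad \gamma|_{I_n}=\prod_{j=1}^n\frac{1+k_j}{1-k_j}.$$
So Suzuki's construction is exactly the Schur–Cohn algorithm. This answers the question in [S2] for the real exponential polynomials of [S1]. The additional assumption $C_g\ne0$ made in [S1] is not needed.

## 2. Proof of Theorem 1

### The Schur–Cohn step

Starting from $p_0=p$, we construct real polynomials $p_n$ with $\deg p_n\le d-n$ and $p_n(0)=c$. We always write $p_n^*(x)=x^{d-n}p_n(1/x)$, even if $\deg p_n<d-n$.

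Given $p_{n-1}$, where $1\le n\le d$, put $k_n=p_{n-1}^*(0)/c$. If $k_n\neq\pm1$, define
$$p_n=\frac{p_{n-1}-k_np_{n-1}^*}{1-k_n^2},\qquad\text{so that}\qquad xp_n^*=\frac{p_{n-1}^*-k_np_{n-1}}{1-k_n^2}.\tag{4}$$
In the first formula the coefficient of $x^{d-n+1}$ cancels and the constant term is $c$, as required. The second formula is the reversal of the first. Solving (4) gives
$$p_{n-1}=p_n+k_n\,xp_n^*,\qquad p_{n-1}^*=k_np_n+xp_n^*.\tag{5}$$

### Step 1. The determinants

Put $M_m^\pm(p_j)=T_m(p_j)\pm T_m(p_j^*)R_m$. Then
$$\det(E^+\pm E^-J_n)=c^{\,d+1-n}\det M_n^\pm(p),\qquad \det D_n=\det M_n^+(p)\,\det M_n^-(p).\tag{6}$$
The first identity holds because $E^+\pm E^-J_n$ is block lower triangular, with diagonal blocks $M_n^\pm(p)$ and $T_{d+1-n}(p)$. For the second, use $R_nT_n(f)^tR_n=T_n(f)$. Conjugation by $\operatorname{diag}(I,R_n)$ turns $D_n$ into $\left(\begin{smallmatrix}P&Q\\Q&P\end{smallmatrix}\right)$, with $P=T_n(p)$ and $Q=T_n(p^*)R_n$. This matrix has determinant $\det(P+Q)\det(P-Q)$. Part (i) follows from (6).

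Whenever $p_j$ is defined and $j\ge1$, we have the factorization
$$M_m^\pm(p_{j-1})=\bigl(T_m(p_j)\pm T_m(xp_j^*)R_m\bigr)(I\pm k_jR_m)=\begin{pmatrix}c&0\\ *&M_{m-1}^\pm(p_j)\end{pmatrix}(I\pm k_jR_m).\tag{7}$$
For the first equality, multiply out and use (5) and $R_m^2=I$. For the second, note that the $(r,s)$ entry of $T_m(xf)R_m$ is $f[r+s-m]$. This vanishes for $r=0$, and for $r,s\ge1$ it is the $(r-1,s-1)$ entry of $T_{m-1}(f)R_{m-1}$.

The matrix $R_m$ has eigenvalues $1$ and $-1$, with multiplicities $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$. Suppose that $k_1,\dots,k_{n-1}\ne\pm1$. Applying (7) $n-1$ times, and ending with $M_1^\pm(p_{n-1})=c(1\pm k_n)$, we obtain
$$\det M_n^\pm(p)=c^n\prod_{j=1}^n(1\pm k_j)^{\lceil(n+1-j)/2\rceil}(1\mp k_j)^{\lfloor(n+1-j)/2\rfloor}.\tag{8}$$

By (6), (8) and induction on $n$, *the hypothesis of Theorem 1 holds if and only if $k_1,\dots,k_d$ are all defined and different from $\pm1$.* Assume this from now on, and put $\rho_j=(1+k_j)/(1-k_j)$. By (6) and (8), $\Delta_n$ is the product of the $\rho_j$ with $j\le n$ and $j\equiv n\pmod 2$. Hence
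$$\gamma(a)=\Delta_{n-1}\Delta_n=\rho_1\rho_2\cdots\rho_n\qquad(a\in I_n).\tag{9}$$

### Step 2. Solving the equations (1)

For $0\le n\le d$, put
$$F_n=a^{iz}x^{-g}p_n(x),\qquad\text{so that}\qquad F_n^\sharp=\mathsf JF_n=a^{-iz}x^{n-g}p_n^*(x).$$
We show that (1) has a unique solution and that
$$\hat A_n=\tfrac12(F_n+F_n^\sharp),\qquad \hat B_n=\tfrac i2(F_n-F_n^\sharp).\tag{10}$$
This step only identifies the pair with Suzuki's. A reader who just wants an explicit solution of the inverse problem can take (10) as the definition and go to Step 3.

Write $X=X(0)$, $Y=Y(0)$ and $\phi_n^\pm=u(x)X+v(1/x)Y$, where $u=\sum_{j\ge0}u_jx^j$ and $v=\sum_{j<n}v_jx^j$. Let $U$ and $V$ be the parts of $u$ and $v$ in degrees $0,\dots,n-1$. Then
$$\mathsf J\mathsf P_n\phi_n^\pm=V(x)X+U(1/x)Y.$$
The $X$-part of (1) is $pu\pm p^*V=p^*$. The substitution $x\mapsto1/x$ interchanges $E$ and $E^\sharp$, so it turns the $Y$-part into $p^*v\pm pU=0$. With $S=pU\pm p^*V$, these two equations read
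$$p\,(u-U)=p^*-S,\qquad p^*\,(v-V)=\mp S.$$

Here $u-U$ is an arbitrary series in $x^n,x^{n+1},\dots$, and $v-V$ is an arbitrary series in $x^{-1},x^{-2},\dots$. Also, $p$ has constant term $c\ne0$ and $p^*$ has leading term $cx^d$. So for given $U,V$ there is at most one solution, and there is one exactly when
$$S\equiv p^*\pmod{x^n}\qquad\text{and}\qquad\deg S<d.\tag{11}$$

Since $\deg S<d+n$ in any case, (11) prescribes the $2n$ coefficients $S[r]$ and $S[d+r]$ with $0\le r<n$. This is a linear system for the coefficients of $(U,\pm V)$. Its matrix is $D_n$, because $p[d+r-s]=p^*[s-r]$ and $p^*[d+r-s]=p[s-r]$. Hence (1) has exactly one solution.

We claim that for this solution
$$S=p^*-x^np_n^*.\tag{12}$$
For $n=0$ both sides vanish, so let $n\ge1$. The right side satisfies (11), since $p^*$ and $x^np_n^*$ both have leading term $cx^d$. By uniqueness, it suffices to show that it lies in
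$$L_n=\operatorname{span}\{x^jp,\ x^jp^*:0\le j<n\}.$$
In fact $x^{n-1}p_n$ and $x^np_n^*$ both lie in $L_n$. By (4), they are linear combinations of $x^{n-1}p_{n-1}$ and $x^{n-1}p_{n-1}^*$. For $n=1$ these are $p$ and $p^*$. For $n>1$ they lie, by induction, in $xL_{n-1}\subset L_n$ and $L_{n-1}\subset L_n$ respectively. This proves (12).

Finally, (1) gives $E\phi_n^\pm=E^\sharp(1\mp V)X\mp\mathsf J(EUX)$. Since $(1\pm\mathsf J)\mathsf J=\pm(1\pm\mathsf J)$, we get from (12)
$$(1\pm\mathsf J)(E\phi_n^\pm)=(1\pm\mathsf J)\bigl(x^{-g}(p^*-S)X\bigr)=(1\pm\mathsf J)F_n^\sharp=F_n^\sharp\pm F_n.$$
This is (10).

### Step 3. The differential system

At $a=a_{n-1}$ we have $a^{iz}=x^{(n-1)/2}$, so
$$F_{n-1}\pm F_{n-1}^\sharp=x^{(n-1)/2-g}(p_{n-1}\pm p_{n-1}^*),\qquad F_n\pm F_n^\sharp=x^{(n-1)/2-g}(p_n\pm xp_n^*).$$
By (5),
$$p_{n-1}\pm p_{n-1}^*=(1\pm k_n)(p_n\pm xp_n^*),$$
and the last factor is not the zero polynomial, since its constant term is $c$. Therefore $\alpha_n=1+k_n$ and $\beta_n=1-k_n$ are nonzero constants. The pair (2) is thus continuous at each junction. At $a=1$ it equals
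$$(\hat A_0,\hat B_0)(1,z)=\bigl(\tfrac12(E+E^\sharp),\ \tfrac i2(E-E^\sharp)\bigr).$$

Since $a\,\partial_aF_n=izF_n$ and $a\,\partial_aF_n^\sharp=-izF_n^\sharp$, formula (10) gives $a\,\partial_a\hat A_n=z\hat B_n$ and $a\,\partial_a\hat B_n=-z\hat A_n$. By (9), $\gamma=\alpha_1\cdots\alpha_n/(\beta_1\cdots\beta_n)$ on $I_n$. Hence
$$a\,\partial_aA=z\gamma B,\qquad a\,\partial_aB=-z\gamma^{-1}A,$$
which is (3).

Lastly, $p_d=c$, so $F_d=c\,(a/q^g)^{iz}$. As $a\nearrow q^g$, the pair $(A,B)$ therefore tends to $(c\,\alpha_1\cdots\alpha_d,\,0)$, which does not depend on $z$. At $z=0$, equation (3) and continuity show that $A(a,0)$ is constant. So $c\,\alpha_1\cdots\alpha_d=A(1,0)=E(0)$. ∎

## 3. Proof of Theorem 2

Call $p_n$ *stable* if it has no zero in $|x|\le1$. In that case the $d-n$ zeros $\lambda_i$ of the real polynomial $p_n^*$ lie in the open unit disc, and
$$\frac{p_n^*}{p_n}=\prod_i\frac{x-\lambda_i}{1-\bar\lambda_ix}.$$
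Thus, for stable $p_n$,
$$|p_n^*(x)|\le|p_n(x)|\quad\text{for }|x|\le1,\qquad\text{strictly if }|x|<1\text{ and }n<d.\tag{13}$$

The map $z\mapsto x$ sends $\operatorname{Im}z>0$ onto $0<|x|<1$, and the real line onto $|x|=1$. Since $p(0)\ne0$, it follows that $p$ is stable if $E\in\mathrm{HB}$. The converse holds by (13).

If $p_{n-1}$ is stable, then (13) at $x=0$ gives $|k_n|<1$, and $p_n$ is stable by (4) and (13). Conversely, if $|k_n|<1$ and $p_n$ is stable, then $p_{n-1}$ is stable by (5) and (13). The constant $p_d=c$ is stable. So $E\in\mathrm{HB}$ if and only if all the $k_n$ are defined and satisfy $|k_n|<1$.

By Step 1, $H$ is well defined if and only if all the $k_n$ are defined and different from $\pm1$. By (9), it is then positive definite if and only if every $\rho_n$ is positive, that is, every $|k_n|<1$. This proves the equivalence. The last assertion follows from Theorem 1, since $E(0)\neq0$. ∎

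## 4. A remark on the projection $\mathsf P_n$

In [S1, §2], $\mathsf P_n$ is first introduced through Fourier coefficients on the real axis. In [S1, §4], the equations are solved by comparing coefficients in the expansions (1), which are valid for large $\operatorname{Im}z$. The explicit formula for the pair at the start of [S1, §6] comes from this second convention, and it is the one used here. Our series do converge for large $\operatorname{Im}z$, because Step 2 shows that $u(x)$ and $v(1/x)$ are expansions of rational functions at $x=0$.

For $E\in\mathrm{HB}$ the two conventions agree, since $p^*/p$ is then holomorphic on the closed unit disc. Outside HB, Theorem 1 requires the second one, as the following example shows.

Take $g=1$ and $p=1+2x^2$. Then $\det D_1=-3$, $\det D_2=9$ and $\Delta_1=-3$, while $p^*/p$ has mean $1/2$ on the unit circle. With Fourier coefficients, the equation for $n=1$ would give $u_0=\frac12(1\mp v_0)$ and $v_0=\mp\frac12u_0$. This yields $u_0=\frac23$ and $v_0=\mp\frac13$, and then $\alpha_1=\frac32$ and $\beta_1=\frac12$. The resulting pair would solve (3) on $I_1$ with $\gamma=3$ in place of $\Delta_0\Delta_1=-3$.
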